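\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Degenerate Weyl Problem In Hyperbolic Space]
{A Short Solution Of The Degenerate Weyl Problem In Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof that every $C^4$ metric on $S^2$ with Gauss curvature $K\geq -1$ has a $C^{1,1}$ isometric embedding in hyperbolic space. The smaller radius of curvature satisfies a differential inequality without gradient terms, and comparing it with one explicit function bounds the second fundamental form. The same bound holds in $n$ dimensions.
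\end{abstract}

\maketitle

\section{Introduction}\label{Int}

The Weyl problem, which dates from 1916, asks whether every metric of positive Gauss curvature on $S^2$ is induced by an embedding in $\RR^3$. L. Nirenberg \cite{Ni53} solved it for $C^4$ metrics in 1953. A. V. Pogorelov \cite{Po64} solved the corresponding problem in $\HH^3$, where the natural condition is $K>-1$.

When the curvature inequality is not strict, the equation degenerates, and one needs a bound for the second fundamental form that survives the degeneration. In $\RR^3$, after work of J. A. Iaia \cite{Ia92}, this led to the $C^{1,1}$ embedding theorem of P. Guan and Y. Li \cite{GL94} and of J. Hong and C. Zuily \cite{HZ95}. Y. Li and G. Weinstein \cite{LW99} treated higher dimensions.

In $\HH^3$ the intrinsic curvature may be negative, and Weyl's maximum principle for the mean curvature $H$ fails. J.-E. Chang and L. Xiao \cite{CX15} obtained a $C^{1,1}$ embedding when $K>-1$ outside finitely many points. They estimate a weighted mean curvature near those points and use an interior estimate of Pogorelov elsewhere. C.-Y. Lin and Y.-K. Wang \cite{LW15} removed the finiteness assumption by finding a global test function for $H$. P. Guan and S. Lu \cite{GLu17} obtained the estimate independently, and proved it in a much larger class of ambient spaces.

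We give a simpler proof of the embedding theorem, in the following form.

\begin{theorem}\label{T1}
Let $g$ be a $C^4$ Riemannian metric on $S^2$ with Gauss curvature $K\geq -1$. Then there is a $C^{1,1}$ isometric embedding $X:(S^2,g)\to\HH^3$.
\end{theorem}

The main theorem of Chang and Xiao \cite[Theorem 1.1]{CX15} is the case in which $\{K=-1\}$ is finite. Like them, we start from Pogorelov's existence theorem for smooth metrics with $K>-1$, stated as Theorem \ref{Pog} below. We use none of his estimates. The difficulty is to find a curvature bound independent of $\min(K+1)$, and we prove the following one directly from the Gauss and Codazzi equations.

\begin{theorem}\label{T2}
Let $g$ be a smooth metric on $S^2$ with $k:=K+1>0$ and diameter $d$. Put
\[
B=\max_{S^2}\big(k+2|\nabla k|+|\nabla^2k|\big),\qquad U=\cosh d.
\]
Then the principal curvatures of any smooth isometric immersion $X:(S^2,g)\to\HH^3$ are at most $8BU^2+U$ in absolute value.
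\end{theorem}

The argument extends to hypersurfaces. This gives an explicit form of the intrinsic bound for $H$ studied in \cite[Theorem 1.3]{CX15} and \cite{GLu17}. It is not needed for Theorem \ref{T1}.

\begin{theorem}\label{T3}
Let $g$ be a $C^4$ metric on $S^n$, $n\geq2$, with sectional curvature $\geq-1$ and diameter $d$. Put $T=\Ric+(n-1)g$, $B=\max(|T|+2|\nabla T|+|\nabla^2T|)$ and $U=\cosh d$. Then the principal curvatures of any $C^4$ isometric immersion $X:(S^n,g)\to\HH^{n+1}$ are at most $8BU^2+U$ in absolute value.
\end{theorem}

The simplification comes from the choice of unknown. The earlier proofs estimate $H$. In \cite{GLu17}, for example, one differentiates the Gauss equation twice, commutes derivatives, and applies the maximum principle to $\log H+\alpha\Phi$, where $\Phi$ is a radial potential and $\alpha$ is large. Most of the work then goes into absorbing terms quadratic in the derivatives of the second fundamental form, by means of the critical point equations and an algebraic lemma. We work instead with $r=1/\lambda$, where $\lambda\geq\mu$ are the principal curvatures. In a principal frame,
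\[
r_{22}+r^2\mu_{11}\leq r,\qquad \mu=kr .
\]
There are no quadratic terms to absorb. Moreover, since $k\geq0$, a function touching $r$ from below gives, after multiplication by $k$, a function touching $\mu$ from below. Thus one comparison controls both second derivatives. The proof needs no critical point equations, no large parameter and no localization.

The ingredients have classical sources. The identity \eqref{hil} behind our inequality is the computation in Hilbert's lemma on extrema of the principal curvatures \cite[\S5-2]{dC76}. The use of $1/\lambda$ is suggested by the fact that it is affine along the rulings of a developable surface in $\RR^3$ \cite{Ma62}. Maximizing a weighted largest curvature is Pogorelov's device \cite{Po73}, and weights depending on the distance to a point appear in \cite{CX15, GLu17}. The scheme of approximating the metric and passing to the limit is that of \cite{GL94, CX15}.

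The paper is arranged as follows. Section \ref{pce} proves Theorem \ref{T2}, and Section \ref{pot} deduces Theorem \ref{T1}. Section \ref{cbn} proves Theorem \ref{T3}. The Lipschitz estimate for $\mu$ in \cite[Theorem 1.2]{CX15} is a separate regularity result, which we do not discuss.

\section{A principal curvature estimate}\label{pce}

Throughout this section $g$ and $X$ are as in Theorem \ref{T2}.

\subsection{Formulas in the hyperboloid model}
We regard $\HH^3$ as the set $\{\langle x,x\rangle=-1,\ x^0>0\}$ in Minkowski space $\RR^{3,1}$. Let $N$ be a unit normal of $X$ in $\HH^3$, $h$ the second fundamental form, and $A$ the shape operator. By the Gauss equation $\det A=k>0$, so we can choose $N$ so that the principal curvatures satisfy
\[
\lambda\geq\mu>0,\qquad \lambda\mu=k .
\]
For a function $f$ and an orthonormal frame $e_1,e_2$ we write
\[
f_i=e_if,\qquad f_{ii}=\nabla^2f(e_i,e_i)=e_i(e_if)-(\nabla_{e_i}e_i)f .
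\]

After an isometry of $\HH^3$, the surface passes through $o=(1,0,0,0)$. Let $u=X^0=\cosh\operatorname{dist}(o,X)$ and $s=N^0$. The Gauss formula and its $x^0$-component are
\begin{equation}\label{gauss}
\nabla^2X=gX+hN,\qquad \nabla^2u=ug+sh .
\end{equation}
Expanding $o$ in the orthonormal basis $X$, $dX(e_1)$, $dX(e_2)$, $N$ gives $|\nabla u|^2+s^2=u^2-1$. Since $X$ does not increase distances,
\begin{equation}\label{bds}
1\leq u\leq U,\qquad |\nabla u|\leq U,\qquad |s|\leq U .
\end{equation}

\subsection{An inequality for the smaller radius of curvature}

\begin{lemma}\label{key}
Let $r=1/\lambda$. Near a point where $\lambda>\mu$, let $e_1,e_2$ be a smooth orthonormal frame with $Ae_1=\lambda e_1$ and $Ae_2=\mu e_2$. Then
\begin{equation}\label{jac}
r_{22}+r^2\mu_{11}\leq r .
\end{equation}
\end{lemma}

\begin{proof}
Put $D=\lambda-\mu$, and define $a,b$ by $\nabla_{e_1}e_1=ae_2$ and $\nabla_{e_2}e_2=be_1$. Then $\nabla_{e_1}e_2=-ae_1$ and $\nabla_{e_2}e_1=-be_2$, and the definition of curvature gives
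\[
K=a_2+b_1-a^2-b^2 .
\]
The Codazzi equation $(\nabla_{e_1}A)e_2=(\nabla_{e_2}A)e_1$ reads $aDe_1+\mu_1e_2=\lambda_2e_1-bDe_2$. Hence $\lambda_2=aD$ and $\mu_1=-bD$, and so
\begin{align*}
\lambda_{22}&=e_2(aD)-b\lambda_1=D(a_2+a^2)-a\mu_2-b\lambda_1,\\
\mu_{11}&=-e_1(bD)-a\mu_2=-D(b_1+b^2)-a\mu_2-b\lambda_1 .
\end{align*}
Subtracting, we get
\begin{equation}\label{hil}
\lambda_{22}-\mu_{11}=D\,(K+2a^2+2b^2).
\end{equation}
Since $K\geq-1$, $a=\lambda_2/D$ and $0<D\leq\lambda$, the right side is at least $-\lambda+2\lambda_2^2/\lambda$. Therefore
\[
r_{22}=-r^2\big(\lambda_{22}-2\lambda_2^2/\lambda\big)\leq-r^2(\mu_{11}-\lambda)=r-r^2\mu_{11}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Let $w=u-\frac12$, so that $\frac12\leq w\leq U$. Let $Q$ be a maximum point of the continuous function $\lambda w$. We claim that
\begin{equation}\label{quad}
\lambda^2\leq 4BU\lambda+2BU\qquad\text{at }Q .
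\end{equation}
If $Q$ is umbilic, this holds because $\lambda^2=k\leq B$.

Otherwise $r$ and $\mu$ are smooth near $Q$. Put $t=r(Q)/w(Q)>0$. The two functions
\[
r-tw\qquad\text{and}\qquad \mu-tkw=k\,(r-tw)
\]
are nonnegative and vanish at $Q$. Hence $r_{22}\geq tw_{22}$ and $\mu_{11}\geq t(kw)_{11}$ at $Q$. Inserting this in \eqref{jac} and dividing by $t$, we obtain
\[
w_{22}+r^2(kw)_{11}\leq w\qquad\text{at }Q .
\]
By \eqref{gauss}, $w_{11}=u+s/r$ and $w_{22}=u+krs$. So the last inequality is
\begin{equation}\label{atQ}
\tfrac12+2ksr+\big(ku+2k_1w_1+k_{11}w\big)r^2\leq0 .
\end{equation}
By \eqref{bds} it follows that $\frac12\leq2BUr+BUr^2$, which is \eqref{quad}.

From \eqref{quad} we get $\lambda(Q)\leq4BU+\frac12$. Hence at every point $P$,
\[
\lambda(P)\leq\frac{w(Q)}{w(P)}\,\lambda(Q)\leq 2U\big(4BU+\tfrac12\big)=8BU^2+U .
\]
This proves Theorem \ref{T2}. \qed

\begin{remark}
The choice of $w$ is explained by the fully degenerate case $\mu\equiv0$. There \eqref{jac} is the equation $r''=r$ along the rulings, and $u$ solves the same equation. Subtracting a positive constant from $u$ makes it a strict subsolution, and this produces the term $\frac12$ in \eqref{atQ}.
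\end{remark}

\section{Proof of Theorem \ref{T1}}\label{pot}

We use the classical solution of the nondegenerate problem.

\begin{theorem}[Pogorelov \cite{Po64, Po73}; see also \cite{LW15}]\label{Pog}
Every smooth metric on $S^2$ with $K>-1$ has a smooth isometric embedding in $\HH^3$ whose image is the boundary of a convex body.
\end{theorem}

Let $g$ be as in Theorem \ref{T1}.

\smallskip
\noindent\emph{Step 1. Approximation.}
For $j\geq1$, the metric $(1+1/j)g$ has curvature at least $-j/(j+1)>-1$. Smoothing these metrics, we get smooth metrics $g_j$ with curvature $>-1$ such that $g_j\to g$ in $C^4$. Their constants $B$ and $U$ are therefore bounded independently of $j$. Let $X_j$ be the embeddings given by Theorem \ref{Pog}, each passing through $o$. By Theorem \ref{T2}, their second fundamental forms are uniformly bounded.

\smallskip
\noindent\emph{Step 2. Convergence.}
The Euclidean norm of a vector $V\in\RR^{3,1}$ satisfies $|V|^2=\langle V,V\rangle+2(V^0)^2$. So \eqref{bds} bounds $X_j$, $dX_j$ and $N_j$ uniformly, and then \eqref{gauss} bounds the covariant Hessians of the $X_j$. Since the Christoffel symbols of $g_j$ converge, the sequence $X_j$ is bounded in $C^2(S^2,\RR^4)$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1$ to a $C^{1,1}$ map $X:S^2\to\HH^3$. This map induces the metric $\lim g_j=g$, so it is an isometric immersion.

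\smallskip
\noindent\emph{Step 3. Injectivity.}
View $X_j$ and $X$ in the Klein model, where hyperbolic and Euclidean convexity agree. Each $X_j(S^2)$ lies on one side of each of its tangent planes. By $C^1$ convergence, so does $X(S^2)$. Also, $X(S^2)$ does not lie in a plane, since it would then be both open and compact in that plane. Its convex hull thus has an interior point $q$, and no tangent plane of $X$ contains $q$. Consequently
\[
\frac{X-q}{|X-q|}:S^2\to S^2
\]
is a local diffeomorphism. By compactness it is a covering map, and it is injective because $S^2$ is simply connected. Hence $X$ is an injective immersion of a compact surface, that is, an embedding. This proves Theorem \ref{T1}. \qed

\section{Curvature bounds in $n$ dimensions}\label{cbn}

\begin{proof}[Proof of Theorem \ref{T3}]
Define $u$, $s$ and $w$ as before, with $N$ chosen locally. Formulas \eqref{gauss} and \eqref{bds} hold in every dimension. Let $\lambda$ be the largest absolute value of a principal curvature, and let $Q$ be a maximum point of $\lambda w$. It suffices to prove \eqref{quad}, and we may assume $\lambda(Q)>0$.

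Let $K_{ij}$ be the sectional curvatures in a principal frame. The Gauss equation gives $\kappa_i\kappa_j=K_{ij}+1\geq0$ for $i\neq j$. So near $Q$ we can choose $N$ with $\lambda=\kappa_1\geq\dots\geq\kappa_n\geq0$. Put $H=\sum\kappa_i$, $\mu=H-\lambda$ and $r=1/\lambda$. The eigenvalues of $T$ are $\kappa_i(H-\kappa_i)\geq0$. The largest is $T(e_1,e_1)=\lambda\mu$, because for $i>1$
\[
\lambda\mu-\kappa_i(H-\kappa_i)=(\lambda-\kappa_i)(\mu-\kappa_i)\geq0 .
\]
If $\kappa_2=\lambda$ at $Q$, then $\lambda^2\leq\lambda\mu\leq B$ there, and we are done.

Otherwise $\lambda$ is a simple eigenvalue, hence $C^2$ near $Q$. The variation formulas for a simple eigenvalue, the Codazzi equation and the Ricci identity give, at $Q$,
\[
\lambda_i=h_{11i}=h_{1i1},\qquad
\lambda_{ii}=h_{11ii}+2\sum_{j>1}\frac{h_{1ji}^2}{\lambda-\kappa_j},\qquad
h_{11ii}-h_{ii11}=(\lambda-\kappa_i)K_{1i},
\]
where the last formula is for $i>1$. Since $\mu_{11}=H_{11}-\lambda_{11}$, we find
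\[
\sum_{i>1}\lambda_{ii}-\mu_{11}\geq\sum_{i>1}\Big((\lambda-\kappa_i)K_{1i}+\frac{2\lambda_i^2}{\lambda-\kappa_i}\Big)\geq\sum_{i>1}\Big(-\lambda+\frac{2\lambda_i^2}{\lambda}\Big).
\]
As in Lemma \ref{key}, this says that $\sum_{i>1}r_{ii}+r^2\mu_{11}\leq(n-1)r$.

Let $\gamma$ be the geodesic through $Q$ in the direction $e_1$, and put $k=T(\gamma',\gamma')$ along $\gamma$. Then $0\leq k\leq\lambda\mu$, with $k=\lambda\mu$ at $Q$, and $k+2|k_1|+|k_{11}|\leq B$ at $Q$. With $t=r(Q)/w(Q)$, we have $r\geq tw$ near $Q$ and $\mu\geq kr\geq tkw$ along $\gamma$, with equality at $Q$. Hence
\[
\sum_{i>1}w_{ii}+r^2(kw)_{11}\leq(n-1)w\qquad\text{at }Q .
\]
By \eqref{gauss}, $w_{11}=u+s/r$ and $\sum_{i>1}w_{ii}=(n-1)u+krs$ at $Q$. We obtain \eqref{atQ} with $\frac{n-1}{2}$ in place of $\frac12$, and \eqref{quad} follows.
\end{proof}

\end{document}
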